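\documentclass[12pt,oneside]{amsproc}
\usepackage{amsfonts,amssymb,amsmath}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ver}{Vert}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\ko}{\Bbbk}
\newcommand{\dd}{\partial}
\newcommand{\minel}{\hat{0}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\br}{\widetilde{\beta}}
\newcommand{\chir}{\widetilde{\chi}}
\newcommand{\Ea}{\dot{E}}
\newcommand{\da}{\dot{d}}
\newcommand{\fa}{\dot{f}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lemma}[stmcounter]{Lemma}
\newtheorem{cor}[stmcounter]{Corollary}
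\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{definition}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title[Torus actions and $h'$-vectors, one facet at a time]{Locally
standard torus actions and $h'$-vectors, one facet at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X=(Q\times T^n)/{\sim}$ be the torus space over a Buchsbaum
pseudo-cell complex $Q$, such as an orientable manifold with
corners whose proper faces are acyclic, or the cone over a
Buchsbaum simplicial poset. Ayzenberg determined the spectral
sequence of the orbit type filtration of $X$ and found $h'$- and
$h''$-numbers on its diagonal. We give a short self-contained
proof of his theorems in their original generality, over $\Zo$ and
over any field. The characteristic vectors are factored out one
facet at a time. A single short exact sequence and an induction on
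the exterior degree then replace the sheaf--cosheaf duality on
which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Consider a closed $2n$-manifold on which the torus $T^n$ acts
locally standardly, that is, with charts modeled on the coordinate
action on $\Co^n$. Its orbits form a manifold with corners $Q$.
When the free part of the action is a trivial bundle, the manifold
is recovered as a quotient $X=(Q\times T^n)/{\sim}$, in which one
circle subgroup is collapsed over each facet of $Q$ (see
\cite{Yo}).

If $Q$ and all its faces are acyclic, the even Betti numbers of
$X$ are the $h$-numbers of the simplicial poset dual to $Q$, by a
theorem of Masuda and Panov \cite{MasPan}. Ayzenberg \cite{Ay}
removed the assumption on $Q$ itself. He described the spectral
sequence of the orbit type filtration completely, identified ranks
of its diagonal terms with $h'$- and $h''$-numbers, and deduced the
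homology of $X$. Our purpose is to simplify the proofs of these
results. Theorems \ref{thmStruct}--\ref{thmHomol} below are the
five theorems of \cite{Ay}, with the same hypotheses and the same
numbers as in its arXiv version.

The difficult step is to compare the spectral sequences of $X$ and
$Q\times T^n$ on and below the diagonal. In \cite{Ay} this
comparison is quoted from the companion paper \cite{AySh} (see
also \cite{AyTot}). There it follows from a duality between a
sheaf and a cosheaf of ideals in an exterior algebra, which is
proved with a Taylor-type resolution and the spectral sequences of
a filtered double complex. Oda \cite[Prop.~4.1]{Oda} had obtained
the corresponding vanishing for complete simplicial fans, also
from a double complex. For toric origami manifolds the Betti
numbers can be found more simply by cutting along folds
\cite{AMPZ}, but that method is special to the origami case.

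We prove the comparison directly in Section \ref{SecChains}.
Instead of factoring out all characteristic vectors together, we
factor them out in turn. The kernel of each step is a complex of
the same kind, supported on a facet and of exterior degree smaller
by one. By induction its homology vanishes in the required range,
and this is the whole argument (Proposition \ref{propKey}). It
needs no resolution, double complex or duality theorem. In
particular we bypass, and do not reprove, the duality of
\cite{AySh}.

Inductions of this shape are familiar elsewhere. Our exact
sequence is a combinatorial analogue of the residue sequence which
adds one component to the polar divisor of logarithmic forms
\cite[\S2]{EV}. Shen, Venkatesh and Vo \cite[Lm.~4.1]{SVV} use a
similar induction to prove exactness of a local Koszul-type
resolution. Related deletion sequences, in which the fan or the
lattice changes, appear in \cite[\S4]{Oda} and \cite{ET}. The point
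of the present note is that, if only the coefficients are changed,
the induction applies to the global comparison statement itself.

In Section \ref{SecQuot} we read off the spectral sequence of $X$
(Theorem \ref{thmStruct}) and state the formulas for its diagonal
(Theorems \ref{thmDiag}--\ref{thmCone}). These are proved in
Section \ref{SecFace}. As in \cite{Ay}, we take Euler
characteristics of the rows. We evaluate them by the binomial
formula, so that neither the face numbers of links nor the
Dehn--Sommerville relations are needed. The same count gives the
inequalities $h''_q\geqslant0$ of Novik and Swartz \cite{NS} over
every field; in \cite{Ay} they are derived over $\Qo$. The homology
of $X$ is computed in Section \ref{SecHomol}. All proofs use only
textbook algebraic topology.

\section{Preliminaries}\label{SecPrelim}

\subsection{Simplicial posets and pseudo-cell complexes}

We work in the setting of \cite{Ay}. The ground ring $\ko$ is
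$\Zo$ or a field. Homology and tensor products are taken over
$\ko$, and $\dim$ of a module means its rank. Fix $n\geqslant1$.

A finite poset $S$ with least element $\minel$ is
\emph{simplicial} if each interval $[\minel,I]$ is a Boolean
lattice. The rank of this lattice is written $|I|$, and
$\dim S=\max|I|-1$. The elements of rank one form the set $\ver(S)$
of vertices. For $U\subseteq S$ let $\Delta(U)$ be the geometric
realization of the order complex of $U$. By the homology of $S$ we
mean that of $|S|=\Delta(S\setminus\{\minel\})$.

\begin{defin}
A simple pseudo-cell complex of dimension $n$ is a space $Q$ with
a filtration
$\emptyset=Q_{-1}\subset Q_0\subset\ldots\subset Q_n=Q$ and with
faces $F_I$, indexed by a simplicial poset $S$ of dimension $n-1$,
such that:
\begin{enumerate}
\item $F_{\minel}=Q$, and $F_I$ is a compact connected CW-complex
of dimension $n-|I|$, in which $\dd F_I=\bigcup_{J>I}F_J$ is a
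subcomplex;
\item $Q_p$ results from attaching the $p$-dimensional faces to
$Q_{p-1}$ along their boundaries.
\end{enumerate}
It is called Buchsbaum if, for every $I\neq\minel$, we have
$\Hr_*(F_I)=0$ and $H_j(F_I,\dd F_I)=0$ for $j\neq\dim F_I$.
\end{defin}

The faces with $I\neq\minel$ are called \emph{proper}, and the
faces $F_i$, $i\in\ver(S)$, are the \emph{facets}. The sets
$F_J^\circ=F_J\setminus\dd F_J$ partition $Q$, and $F_I$ is the
union of those with $J\geqslant I$. There are two main examples.

\emph{Manifold case.} Let $Q$ be a compact connected orientable
manifold with corners, in which each face of codimension $k$ lies
in exactly $k$ facets and all proper faces are acyclic. Such $Q$
is called a \emph{Buchsbaum manifold with corners}. Its faces have
trivial normal bundles, so they are orientable. By Lefschetz
duality, $H_*(F_I,\dd F_I)$ is a single copy of $\ko$ in degree
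$\dim F_I$ for each proper face.

\emph{Cone case.} A pure simplicial poset $S$ of dimension $n-1$
is \emph{Buchsbaum} if $\Hr_j(\Delta(S_{>I}))=0$ whenever
$I\neq\minel$ and $j\neq n-1-|I|$. The cone $P(S)=\Delta(S)$ over
$|S|$, with the faces $F_I=\Delta(S_{\geqslant I})$, is then a
Buchsbaum pseudo-cell complex, because $F_I$ is the cone over
$\dd F_I=\Delta(S_{>I})$.

From now on $Q$ is a Buchsbaum pseudo-cell complex of dimension
$n$ and $S$ is its poset.

\subsection{Two consequences of acyclicity}

\begin{lemma}\label{lemInter}
An intersection of one or more facets has no homology in positive
degrees.
\end{lemma}

\begin{proof}
The set $F_J^\circ$ lies in $F_{i_1}\cap\ldots\cap F_{i_k}$ if and
only if $i_1,\ldots,i_k\leqslant J$. In that case exactly one
$I\leqslant J$ has the vertex set $\{i_1,\ldots,i_k\}$. So the
intersection is the disjoint union of the faces $F_I$ with this
vertex set, and these are acyclic.
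\end{proof}

The next lemma serves only to express the answer in terms of $S$.
The map used in its proof is the one from \cite{MasPan,AyTot}.

\begin{lemma}\label{lemPoset}
$H_*(\dd Q)\cong H_*(S)$.
\end{lemma}

\begin{proof}
Each $\Delta(S_{\geqslant I})$ is a cone, so induction on $\dim F_I$
produces a map $\varphi\colon\dd Q\to|S|$ with
$\varphi(F_I)\subseteq\Delta(S_{\geqslant I})$. We claim that
$\varphi\colon\bigcup_{I\in U}F_I\to\Delta(U)$ is a homology
isomorphism for every upper set $U\subseteq S\setminus\{\minel\}$.
If $I$ is minimal in $U$, both spaces are unions of the parts
corresponding to $S_{\geqslant I}$ and $U\setminus\{I\}$, which
meet in the part corresponding to $S_{>I}$. The first part is
acyclic on both sides, and the other two come from smaller upper
sets. Induction on the size of $U$, the Mayer--Vietoris sequence
and the five lemma prove the claim.
\end{proof}

\section{Chain complexes of $Q$}\label{SecChains}

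\subsection{Chains with exterior coefficients}

For a proper face put $M_I=H_{\dim F_I}(F_I,\dd F_I)$. This module
is free, being the top homology of a finite CW-pair. Let $Z$ be a
union of proper faces and $Z_p=Z\cap Q_p$. The homology of
$(Z_p,Z_{p-1})$ is concentrated in degree $p$, where it equals
\[
C_p(Z)=\bigoplus_{F_I\subseteq Z,\ \dim F_I=p}M_I .
\]
Hence, just as for cellular homology, the complex $C(Z)$ computes
$H_*(Z)$, and each class in $H_p(Z)$ is represented by a singular
cycle in $Z_p$. The differential has components
$\dd_{IJ}\colon M_I\to M_J$, where $J>I$ and $|J|=|I|+1$. They do
not depend on $Z$.

Let $V$ be a free $\ko$-module of rank $n$ and $\Lambda_q=\ext{q}V$.
Suppose that we are given vectors $\omega_i\in V$, $i\in\ver(S)$,
such that
\begin{equation}\label{eqStar}
\text{for each $I\in S$, the vectors $\omega_i$, $i\leqslant I$,
form part of a basis of $V$.}
\end{equation}

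\begin{con}
For a subset $A\subseteq\ver(S)$ put
\[
W_I^A=V/\langle\omega_i\mid i\in A,\ i\leqslant I\rangle,
\qquad
C^q_p(Z,A)=\bigoplus_{F_I\subseteq Z,\ \dim F_I=p}
M_I\otimes\ext{q}W_I^A .
\]
Tensoring $\dd_{IJ}$ with the projections
$\ext{q}W_I^A\to\ext{q}W_J^A$ makes $C^q(Z,A)$ a quotient complex
of $C^q(Z,\emptyset)=C(Z)\otimes\Lambda_q$. We abbreviate
$C^q(\dd Q,\ver(S))$ to $C^q$.
\end{con}

\subsection{Adding one facet}

\begin{prop}\label{propKey}
Let $Z$ be $\dd Q$ or an intersection of facets. For all
$A\subseteq\ver(S)$ and $q\geqslant0$, the map
\[
H_p(Z)\otimes\Lambda_q\to H_p(C^q(Z,A))
\]
induced by the projection is bijective for $p>q$ and injective for
$p=q$.
\end{prop}

\begin{proof}
We use induction on $q$, for all $Z$ and $A$ at once. For $q=0$ the
map is the identity. Let $q\geqslant1$, take a vertex $v\notin A$,
and put $B=A\cup\{v\}$. There is an exact sequence of complexes
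\begin{equation}\label{eqKey}
0\to C^{q-1}(Z\cap F_v,B)\xrightarrow{\ \omega_v\wedge\ }
C^q(Z,A)\to C^q(Z,B)\to0 .
\end{equation}
Indeed, a face $F_I\not\subseteq F_v$ does not contribute to the
left term and has $W_I^A=W_I^B$. If $F_I\subseteq F_v$, then
$\omega_v$ belongs to a basis of $W=W_I^A$ by \eqref{eqStar}, and
the contribution of $F_I$ is $M_I$ tensored with the split exact
sequence
\[
0\to\ext{q-1}(W/\omega_v)\xrightarrow{\ \omega_v\wedge\ }
\ext{q}W\to\ext{q}(W/\omega_v)\to0 .
\]
The arrows of \eqref{eqKey} are chain maps because multiplication
by $\omega_v$ commutes with the projections.

By the induction hypothesis and Lemma \ref{lemInter},
\[
H_p(C^{q-1}(Z\cap F_v,B))\cong H_p(Z\cap F_v)\otimes\Lambda_{q-1}=0
\qquad\text{for }p\geqslant q.
\]
The long exact sequence of \eqref{eqKey} now shows that
$H_p(C^q(Z,A))\to H_p(C^q(Z,B))$ is bijective for $p>q$ and
injective for $p=q$. The map in the statement is a composite of
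such maps, since any set of vertices is reached from $\emptyset$ by
adding one vertex at a time.
\end{proof}

\section{The quotient space and its spectral sequence}\label{SecQuot}

\subsection{The space $X$}

Now take $V=H_1(T^n)$, so that $\Lambda_q=H_q(T^n)$. A
\emph{$\ko$-characteristic function} assigns to each vertex $i$ a
circle subgroup $\lambda(i)\subseteq T^n$ in such a way that the
classes $\omega_i=[\lambda(i)]\in V$ satisfy \eqref{eqStar}. Let
$T_I$ be the subtorus generated by the circles $\lambda(i)$,
$i\leqslant I$. The submodule $H_1(T_I)\subseteq V$ has rank at
most $|I|$ and contains the direct summand
$V_I=\langle\omega_i\mid i\leqslant I\rangle$ of rank $|I|$. So it
equals $V_I$, and $H_q(T^n/T_I)=\ext{q}(V/V_I)$.

\begin{con}
Put $Y=Q\times T^n$ and $X=Y/{\sim}$, where $(x,t)\sim(x,t')$ for
$x\in F_I^\circ$ and $t^{-1}t'\in T_I$. Let $f\colon Y\to X$ be the
projection. The subspaces $X_p=f(Q_p\times T^n)$ form the
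\emph{orbit type filtration}. We write $(E^r_{p,q},d^r)$ for its
homological spectral sequence.
\end{con}

The space $X_p$ is obtained from $X_{p-1}$ by attaching
$F_I\times T^n/T_I$ along $\dd F_I\times T^n/T_I$, for all faces of
dimension $p$. The K\"unneth formula gives
\begin{equation}\label{eqE1}
E^1_{p,q}=C^q_p\quad(p<n),\qquad
E^1_{n,q}=\bigoplus_{a+b=n+q}H_a(Q,\dd Q)\otimes\Lambda_b .
\end{equation}
In particular, $E^1_{p,q}=0$ for $q>p$. For the filtration of $Y$ by
the spaces $Q_p\times T^n$, the part $p<n$ of the $q$-th row of the
first page is the complex $C(\dd Q)\otimes\Lambda_q$. The map $f$
induces its projection onto $C^q$. Since this projection is
surjective and commutes with $d^1$, the differential $d^1$ agrees
for $p<n$ with the differential of $C^q$.

\subsection{The modified first page}

Following \cite{Ay}, we postpone the part of $d^1$ which leaves the
last column. Put
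\[
\Ea^1_{p,q}=H_p(C^q)\quad(p<n),\qquad \Ea^1_{n,q}=E^1_{n,q}.
\]
Thus $\Ea^1$ is the homology of $E^1$ with respect to the
differential equal to $d^1$ for $p<n$ and to zero for $p=n$. Let
$\da^1$ be zero for $p<n$, and for $p=n$ let it be the map
$d^1\colon E^1_{n,q}\to\Ea^1_{n-1,q}\subseteq E^1_{n-1,q}$. The
homology of $(\Ea^1,\da^1)$ is $E^2$. Setting
$(\Ea^r,\da^r)=(E^r,d^r)$ for $r\geqslant2$, we get a spectral
sequence which converges to $H_*(X)$. For $p<n$ the map $f$ induces
\[
\fa\colon H_p(\dd Q)\otimes\Lambda_q\to\Ea^1_{p,q}.
\]
For $p=n$ the source vanishes and we put $\fa=0$. Let
$\delta_a\colon H_a(Q,\dd Q)\to H_{a-1}(\dd Q)$ be the connecting
homomorphism.

\begin{thm}\label{thmStruct}
Let $X$ be determined by a $\ko$-characteristic function on a
Buchsbaum pseudo-cell complex $Q$.
\begin{enumerate}
\item We have
\[
\Ea^1_{p,q}\cong\begin{cases}
H_p(\dd Q)\otimes\Lambda_q&\text{if }q<p<n,\\
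\bigoplus_{a+b=n+q}H_a(Q,\dd Q)\otimes\Lambda_b&\text{if }p=n,\\
0&\text{if }q>p,
\end{cases}
\]
where the first isomorphism is given by $\fa$.
\item The map
$\fa\colon H_q(\dd Q)\otimes\Lambda_q\to\Ea^1_{q,q}$ is injective
for $q\leqslant n$.
\item All differentials $\da^r$, $r\geqslant1$, vanish on the
columns $p<n$. On the summand $H_a(Q,\dd Q)\otimes\Lambda_b$ of the
last column only $\da^{\,n-a+1}$ can be nonzero, and
\[
\da^{\,n-a+1}=\fa\circ(\delta_a\otimes\id)\colon
H_a(Q,\dd Q)\otimes\Lambda_b\to
\Ea^{\,n-a+1}_{a-1,b}=\Ea^1_{a-1,b}.
\]
This map is identified with $\delta_a\otimes\id$ if $b<a-1$. It is
$\delta_a\otimes\id$ followed by the injection of {\rm(2)} if
$b=a-1$, and it is zero if $b\geqslant a$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) follow from \eqref{eqE1} and Proposition
\ref{propKey} with $Z=\dd Q$ and $A=\ver(S)$.

For (3) we use the definition of the differentials: if a singular
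chain in $X_p$ has its boundary in $X_{p-r}$, then its class
survives to page $r$, where it is sent to the class of that
boundary.

For $q<p<n$, part (1) shows that $\Ea^1_{p,q}$ is spanned by classes
of chains $f(z\times\theta)$, where $z$ is a cycle in $Q_p$ and
$\theta$ is a cycle in $T^n$. These chains are cycles, so all
differentials vanish on them. A differential which starts on the
diagonal ends above it, so it vanishes too. Thus only the last
column carries nonzero differentials, and
$\Ea^{\,n-p}_{p,q}=\Ea^1_{p,q}$ for $p<n$.

Every $(a-1)$-cycle of $\dd Q$ is homologous in $\dd Q$ to a cycle
of $Q_{a-1}$. Hence a class in $H_a(Q,\dd Q)$ has a representative
$c$ with $\dd c$ in $Q_{a-1}$. For a $b$-cycle $\theta$ of $T^n$,
the chain $f(c\times\theta)$ has boundary $f(\dd c\times\theta)$,
which lies in $X_{a-1}$. So the differentials before
$\da^{\,n-a+1}$ vanish on our summand, and $\da^{\,n-a+1}$ has the
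stated form.

It remains to consider the later differentials. If $b<a$, then
$\fa$ is injective in bidegree $(a-1,b)$, so what is left of the
summand is $\Ker\delta_a\otimes\Lambda_b$. Its elements are
represented by cycles of $X$. If $b\geqslant a$, the later
differentials end above the diagonal. In both cases they vanish.
In each bidegree, $\da^r$ is therefore nonzero on at most one
summand, so the splitting of the last column passes from each page
to the next.
\end{proof}

In particular, for $q<n$ there is an exact sequence
\begin{equation}\label{eqEinf}
0\to\im\delta_{q+1}\otimes\Lambda_q\to\Ea^1_{q,q}\to
E^\infty_{q,q}\to0 .
\end{equation}

\subsection{Diagonal terms}

Put $\beta_p=\dim H_p(S)$ and $\br_p=\dim\Hr_p(S)$. By Lemma
\ref{lemPoset}, these are also the Betti numbers of $\dd Q$. The
numbers $h_q$, $h'_q$, $h''_q$ of $S$ are defined in Section
\ref{SecFace}, where the next three theorems are proved.

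\begin{thm}\label{thmDiag}
Under the hypotheses of Theorem \ref{thmStruct}, for
$0\leqslant q\leqslant n-1$,
\[
\dim\Ea^1_{q,q}=h_q+\binom nq\sum_{p=0}^q(-1)^{p+q}\br_p .
\]
\end{thm}

\begin{thm}\label{thmManif}
Suppose that $Q$ is a Buchsbaum manifold with corners. Then
\begin{enumerate}
\item $\dim\Ea^1_{q,q}=h'_{n-q}$ for $0\leqslant q\leqslant n-2$,
while $\dim\Ea^1_{n-1,n-1}=h'_1+n$;
\item $\dim E^2_{q,q}=h'_{n-q}$ for $0\leqslant q\leqslant n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmCone}
Suppose that $Q=P(S)$ for a Buchsbaum simplicial poset $S$. Then
$\dim E^\infty_{q,q}=h''_q$ for $0\leqslant q\leqslant n$.
\end{thm}

\section{Face vectors and ranks on the diagonal}\label{SecFace}

\subsection{Face vectors}

The $h$-, $h'$- and $h''$-numbers of $S$ are given by
\begin{gather*}
h(t)=\sum_{q=0}^nh_qt^q=\sum_{J\in S}t^{|J|}(1-t)^{n-|J|},\\
h'_q=h_q+\binom nq\sum_{p=0}^{q-2}(-1)^{p+q}\br_p
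\qquad(0\leqslant q\leqslant n),\\
h''_q=h_q+\binom nq\sum_{p=0}^{q-1}(-1)^{p+q}\br_p
\qquad(0\leqslant q<n),
\end{gather*}
and $h''_n=h'_n$. Put $\chir=\sum_p(-1)^p\br_p$. The space $|S|$
has one cell of dimension $|J|-1$ for each $J\neq\minel$. Hence
$h_n=(-1)^{n-1}\chir$, and so $h''_n=\br_{n-1}$.

\subsection{Euler characteristics of the rows}

For a proper face let $e_I=(-1)^{\dim F_I}\dim M_I$, and consider
the polynomial
\[
R(t)=\sum_q r_qt^q=\sum_{I\neq\minel}e_I(1-t)^{n-|I|}.
\]
Since $\dim\ext{q}(V/V_I)=\binom{n-|I|}{q}$, the Euler
characteristic of $C^q$ is $(-1)^qr_q$. This complex vanishes in
degrees below $q$, and Proposition \ref{propKey} gives its homology
in degrees above $q$. Therefore
\begin{equation}\label{eqEuler}
\dim H_q(C^q)=r_q-\binom nq\sum_{p=q+1}^{n-1}(-1)^{p+q}\beta_p
\qquad(0\leqslant q<n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmDiag}]
The interval $[\minel,I]$ is Boolean, so the binomial formula gives
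$(1-t)^{n-|I|}=\sum_{J\leqslant I}t^{|J|}(1-t)^{n-|J|}$. Thus
\[
R(t)=\sum_{J\in S}t^{|J|}(1-t)^{n-|J|}
\sum_{I\geqslant J,\ I\neq\minel}e_I
=h(t)+\chir\cdot(1-t)^n,
\]
because the inner sum equals $\chi(F_J)=1$ for $J\neq\minel$, and
equals $\chi(\dd Q)=1+\chir$ for $J=\minel$. So
$r_q=h_q+\binom nq\sum_{p=0}^{n-1}(-1)^{p+q}\br_p$. After
substitution in \eqref{eqEuler}, the terms with $p>q$ cancel.
\end{proof}

\subsection{Manifold case}

\begin{proof}[Proof of Theorem \ref{thmManif}]
Here $e_I=(-1)^{n-|I|}$, so
\[
R(t)=\sum_{I\neq\minel}(t-1)^{n-|I|}=t^nh(1/t)-(t-1)^n .
\]
With $m=n-q$ this reads $r_q=h_m-(-1)^m\binom nm$. The boundary
$\dd Q$ is a closed orientable $(n-1)$-manifold, so
$\beta_p=\beta_{n-1-p}$. Putting $s=n-1-p$ in \eqref{eqEuler}, we
obtain
\[
\dim\Ea^1_{q,q}=h_m+\binom nm
\Bigl(-(-1)^m+\sum_{s=0}^{m-2}(-1)^{s+m}\beta_s\Bigr).
\]
For $m\geqslant2$ the term $-(-1)^m$ turns $\beta_0$ into $\br_0$,
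and the result is $h'_m$. For $m=1$ the result is $h_1+n=h'_1+n$.
This proves (1).

The module $H_n(Q,\dd Q)$ is $\ko$, and $\delta_n$ is injective
since $H_n(Q)=0$. By Theorem \ref{thmStruct}(3), the only diagonal
term changed by $\da^1$ is $\Ea^1_{n-1,n-1}$, whose rank drops by
$\dim\Lambda_{n-1}=n$. Finally,
$E^2_{n,n}=H_n(Q,\dd Q)\otimes\Lambda_n$ has rank $1=h'_0$. This
proves (2).
\end{proof}

\subsection{Cone case}

\begin{proof}[Proof of Theorem \ref{thmCone}]
The cone is contractible, so $\delta_{q+1}$ maps $H_{q+1}(Q,\dd Q)$
isomorphically onto $\Hr_q(S)$. For $q<n$, the sequence
\eqref{eqEinf} therefore removes the term $p=q$ from the formula of
Theorem \ref{thmDiag}, which leaves $h''_q$. For $q=n$, the module
$E^\infty_{n,n}=H_n(Q,\dd Q)\otimes\Lambda_n$ has rank
$\br_{n-1}=h''_n$.
\end{proof}

\begin{cor}[Novik--Swartz \cite{NS}]
If a simplicial poset $S$ is Buchsbaum over a field $\ko$, then
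$h''_q\geqslant0$ for all $q$.
\end{cor}

\begin{proof}
A field extension changes neither the hypothesis nor the Betti
numbers, so we may assume $\ko$ infinite. Then vectors
$\omega_i\in\ko^n$ in general position satisfy \eqref{eqStar}.
Proposition \ref{propKey} and the computation of $\dim H_q(C^q)$
use only these vectors, and not the torus. Applied to $P(S)$, they
show that for $q<n$ the cokernel of the injection
$\Hr_q(S)\otimes\Lambda_q\to H_q(C^q)$ has dimension $h''_q$. Also
$h''_n=\br_{n-1}\geqslant0$.
\end{proof}

\section{Homology of $X$}\label{SecHomol}

Let $\ko$ be a field. We identify homology with the associated
graded space of its filtration.

\begin{con}
Denote by $K_{i,j}$ the part of the summand
$H_i(Q,\dd Q)\otimes\Lambda_j$ which survives to $E^\infty$. Put
\[
H_{i,j}(X)=E^\infty_{i,j}\oplus K_{i,j}\quad(i<n),\qquad
H_{n,j}(X)=K_{n,j}.
\]
Then $H_k(X)\cong\bigoplus_{i+j=k}H_{i,j}(X)$, and this is the
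bigrading of \cite{Ay}. The same definition applies to $Y$. Its
differentials are $\delta_a\otimes\id$, by the chain computation in
the proof of Theorem \ref{thmStruct} with $f$ omitted. Hence
\[
H_{i,j}(Y)=(\Coker\delta_{i+1}\oplus\Ker\delta_i)\otimes\Lambda_j
\cong H_i(Q)\otimes\Lambda_j,
\]
and $f$ induces maps $f_*\colon H_{i,j}(Y)\to H_{i,j}(X)$.
\end{con}

\begin{thm}\label{thmHomol}\mbox{}
\begin{enumerate}
\item For $i>j$, the map $f_*\colon H_{i,j}(Y)\to H_{i,j}(X)$ is
bijective, so $H_{i,j}(X)\cong H_i(Q)\otimes\Lambda_j$.
\item For $i<j$, we have
$H_{i,j}(X)\cong H_i(Q,\dd Q)\otimes\Lambda_j$.
\item For $i<n$, there is an exact sequence
\[
0\to E^\infty_{i,i}\to H_{i,i}(X)\to
H_i(Q,\dd Q)\otimes\Lambda_i\to0,
\]
in which
$E^\infty_{i,i}\cong\Ea^1_{i,i}/(\im\delta_{i+1}\otimes\Lambda_i)$.
\item $H_{n,n}(X)=E^\infty_{n,n}=\Ea^1_{n,n}\cong H_n(Q,\dd Q)$.
\end{enumerate}
In particular, the Betti numbers of $X$ are the same for all
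$\ko$-characteristic functions on $Q$.
\end{thm}

\begin{proof}
We read the terms from Theorem \ref{thmStruct}. If $i>j$, then
$K_{i,j}=\Ker\delta_i\otimes\Lambda_j$, and for $i<n$ the map $\fa$
identifies $\Coker\delta_{i+1}\otimes\Lambda_j$ with
$E^\infty_{i,j}$. For $i=n$ this cokernel is zero. This gives (1).
If $i\leqslant j$, then $K_{i,j}=H_i(Q,\dd Q)\otimes\Lambda_j$.
Together with \eqref{eqEinf} and the vanishing of $E^\infty_{i,j}$
for $i<j$, this gives (2)--(4). By Theorem \ref{thmDiag}, all the
ranks involved depend on $Q$ alone.
\end{proof}

\end{document}
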